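\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Half}{\mathbb H}
\newcommand{\Disk}{\mathbb D}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Sq}{\mathcal S}
\newcommand{\ee}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LE}{\operatorname{LE}}

\title{A Short Proof that Loop-Erased Random Walk Converges\\ in the Natural Parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawler and Viklund proved that planar loop-erased random walk (LERW), run at constant speed, converges to SLE$_2$ parametrized by $5/4$-dimensional Minkowski content. We give a short proof of their theorem and improve the rate from logarithmic to polynomial. We show that \emph{any} coupling in which the two curves are close up to reparametrization also makes their natural clocks close. No Loewner estimates or separation lemma enter this argument. The one second moment bound that it needs for LERW comes from monotonicity and duality of the uniform spanning tree.
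\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introduction}

The curves that arise in critical planar lattice models are expected to have conformally invariant scaling limits, described by the Schramm--Loewner evolution \cite{Sch}. For loop-erased random walk the limit is SLE$_2$; see \cite{LSW} for the radial case and \cite{Zhan} for the chordal case. These theorems describe the route of the walk, but not how many steps it takes along the way. The continuum counterpart of the number of steps is the natural parametrization of SLE. It was constructed in \cite{LS,LZ} and identified with Minkowski content in \cite{LR1}.

We therefore use two distances between curves $\gamma^j:[0,t_j]\to\mathbb C$:
\[
\rho_0=\inf_\alpha\,\sup_t|\gamma^2(\alpha(t))-\gamma^1(t)|,\qquad
\rho=\inf_\alpha\Big[\sup_t|\alpha(t)-t|+\sup_t|\gamma^2(\alpha(t))-\gamma^1(t)|\Big].
\]
Here $\alpha$ ranges over the increasing homeomorphisms from $[0,t_1]$ onto $[0,t_2]$. Fix a bounded simply connected domain $D\ni0$ with analytic boundary, and distinct points $a,b\in\partial D$. Let $D_N$ be its lattice approximation with mesh $1/N$, and let $a_N,b_N$ be midpoints of boundary edges. Precise definitions are in Section~\ref{sec:prelim}.

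\begin{thm}\label{main}
There are universal constants $\check c,q>0$ with the following property. Let $\eta$ be LERW in $D_N$ from $a_N$ to $b_N$, taking time $\check cN^{-5/4}$ for each edge. Let $\gamma$ be chordal SLE$_2$ in $D$ from $a$ to $b$, parametrized by $5/4$-dimensional Minkowski content.
\begin{enumerate}
\item[(i)] If $a_N\to a$ and $b_N\to b$, then $\eta$ converges to $\gamma$ in law with respect to $\rho$.
\item[(ii)] If $a_N,b_N$ are the boundary edges nearest to $a,b$, then there are $C=C(D,a,b)$ and a coupling such that
\[
\Prob\{\rho(\eta,\gamma)>CN^{-q}\}\le CN^{-q}.
\]
\end{enumerate}
\end{thm}

This is the main theorem of Lawler and Viklund \cite{LV1}, who obtained $C(\log N)^{-1/60}$ in place of $CN^{-q}$. We start from the same three ingredients as they do: the asymptotics of the LERW one-point function \cite{BLV}, convergence up to reparametrization, and the first two moments of the Minkowski content. We also follow them in using \cite{BLV} in the slit domain to predict the future length of the walk.

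The proof in \cite{LV1} compares two Doob--Meyer decompositions in a specially built Markovian coupling. This requires control of the Green's functions close to the rough boundary created by the curves. It also uses a two-point estimate whose proof rests on a separation lemma. Here each curve is treated in its own filtration, the Green's function is evaluated only at a fixed distance from the boundary, and a crude two-point bound suffices.

Several other ideas have precedents. A route through occupation measures was proposed in \cite{AKM}. Approximating a microscopic count in $L^2$ by a mesoscopic one is the method of \cite{GPS}; see \cite{HLS,LiS,OAI} for its later use for natural measures and parametrizations. Those works need a decorrelation estimate, which we replace by exact orthogonality of martingale increments. Stopping the Green's function when the curve approaches a point is a familiar device from \cite{LZ,LR1}. Our bottleneck estimate adapts Schramm's argument against quasi-loops \cite{Sch}. Domination and duality for spanning trees were applied to planar LERW in \cite{Sch,ABNW,Ken}. Moment bounds for the length of radial LERW were proved by other means in \cite{BM}; we do not use them.

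\subsection{Overview of the proof of Theorem~\ref{main}}

Let $\mu$ and $\nu$ be the occupation measures of $\eta$ and $\gamma$. Couple the curves in any way that makes $\rho_0(\eta,\gamma)$ small.

\begin{itemize}
\item Cut the plane into small squares $Q$. Let $\hat\mu(Q)$ be the conditional expectation of $\mu(Q)$ at the moment when $\eta$ first comes near $Q$. We call it the \emph{prediction}. Define $\hat\nu(Q)$ in the same way from $\gamma$.
\item With high probability a curve finishes with one square before it comes near a distant one. So the errors $\mu(Q)-\hat\mu(Q)$ of distant squares are essentially martingale increments over disjoint time intervals, and they cancel. The same holds for $\nu$ (Lemma~\ref{predict}).
\item To control nearby squares we need only that the mass of a disk of radius $r$ has second moment $O(r^{5/2})$. For LERW this is proved in Section~\ref{sec:two}.
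\item By \cite{BLV}, both predictions are essentially the integral over $Q$ of the SLE$_2$ Green's function of the slit domain. This depends only on the unparametrized curve, and it is stable under small perturbations. Hence $\hat\mu(Q)$ is close to $\hat\nu(Q)$ (Lemma~\ref{compare}).
\item Thus $\mu$ is close to $\nu$. Since the curves have no bottlenecks, the clocks are close as well (Section~\ref{sec:proof}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We write $B(x,r)$ for a closed disk, and $f\lesssim g$ for $f\le Cg$. Constants may depend on $D,a,b$, but on nothing else. Throughout, $N$ is large.

\subsection{Discrete set-up and loop-erased random walk}

\begin{itemize}
\item Let $A\subset\Z^2$ be finite and simply connected, meaning that $A$ and $\Z^2\setminus A$ are connected. Put $d(\zeta)=\dist(\zeta,\Z^2\setminus A)$. Let $\Sq_\zeta$ be the closed unit square centered at $\zeta$, and let $D_A$ be the interior of $\bigcup_{\zeta\in A}\Sq_\zeta$.

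\item Let $\Delta_A$ be the matrix indexed by $A$ with $4$ on the diagonal and $-1$ for neighbors, and let $g_A=\Delta_A^{-1}$. Then $g_A(x,y)$ is a quarter of the random walk Green's function. It is also the probability that a walk from $x$ leaves $A$ through a given boundary edge at $y$.

\item For $x,y\in A$, choose a walk $\omega$ from $x$ to $y$ in $A$ with probability proportional to $4^{-|\omega|}$. Let $\Prob_{x,y}$ be the law of its chronological loop-erasure $\LE(\omega)$. For a self-avoiding path $\xi$ from $x$ to $y$, we have \cite[Chapter 9]{LL}
\begin{equation}\label{weight}
\Prob_{x,y}(\xi)=\frac{w_A(\xi)}{g_A(x,y)},\qquad w_A(\xi)=\frac{\det\Delta_{A\setminus\xi}}{\det\Delta_A}.
\end{equation}
In particular, $\Prob_{y,x}$ is the reversal of $\Prob_{x,y}$.

\item LERW between two boundary edges is $\Prob_{x,y}$, where $x,y$ are their endpoints in $A$, extended by half-edges to the two midpoints. It has the domain Markov property. Given the path up to the midpoint of an edge, the rest is LERW from that edge in the appropriate component of the unvisited vertices. This component is again simply connected.

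\item Let $A_N$ be the component of the origin in $\{\zeta:\Sq_\zeta\subset ND\}$, and put $D_N=N^{-1}D_{A_N}$. The points $a_N,b_N\in\partial D_N$ are rescaled midpoints of boundary edges. We denote their endpoints in $A_N$ by $a_+,b_+$.

\item For a simply connected domain $\Omega$ with two marked prime ends, let $r_\Omega(x)$ be the conformal radius. Let $h(x)$ be the harmonic measure of either arc between the marked points, and put
\[
S_\Omega(x)=\sin\pi h(x),\qquad G_\Omega(x)=\tilde c\,r_\Omega(x)^{-3/4}S_\Omega(x)^3 .
\]
The constant $\tilde c$ is chosen so that $G_\Omega$ is the SLE$_2$ Green's function of \cite{LR1}.
\end{itemize}

We use the following standard estimates; see \cite[Chapter 6]{LL} and \cite[Chapter 3]{Law}.

\begin{itemize}
\item \emph{Beurling estimate.} Let $K$ be a connected set that crosses an annulus with radii $r<R$. Brownian motion crosses the annulus, in either direction, without hitting $K$ with probability $O((r/R)^{1/2})$. The same holds for random walk and connected lattice sets when $r\ge1$.

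\item \emph{Green's function.} For simply connected $A$,
\begin{equation}\label{green}
g_A(x,y)\lesssim\log\Big(2+\frac{d(x)}{1+|x-y|}\Big),\qquad g_A(x,y)\gtrsim1\ \text{ if }|x-y|\le \frac{d(x)}2 .
\end{equation}

\item \emph{Gambler's ruin.} Compare $ND$ with its exterior and interior tangent disks. A walk from $a_+$ or $b_+$ travels distance $n$ inside $A_N$ with probability $O(1/n)$. It reaches a fixed interior disk of radius comparable to $N$ with probability at least $c/N$. Together with \eqref{green}, this gives
\begin{equation}\label{ruin}
g_{A_N}(y,b_+)\lesssim|y-b_+|^{-1},\qquad g_{A_N}(a_+,b_+)\gtrsim N^{-2}.
\end{equation}
\end{itemize}

The main input is the following result of Bene\v s, Lawler and Viklund.

\begin{thm}[\cite{BLV}]\label{BLV}
There are $c_0>0$ and $u\in(0,1/2]$ such that the following holds. Let $A$ be finite and simply connected, and let $e$ be an edge of $A$. Let $r$ and $S$ be the values of $r_{D_A}$ and $S_{D_A}$ at the center of a face adjacent to $e$.
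\begin{enumerate}
\item[(a)] If $S\ge r^{-u}$, then LERW between the two marked boundary edges uses $e$ with probability $c_0r^{-3/4}[S^3+O(r^{-u})]$.
\item[(b)] We have $\sum w_A(\xi)\lesssim r^{-3/4}$, where the sum is over all pairs of distinct boundary edges and all self-avoiding paths $\xi$ between them that use $e$.
\end{enumerate}
\end{thm}

Part (a) is Theorem 1.2 of \cite{BLV}. Part (b) is read off from Theorems 1.3--1.5 there. For a fixed pair of boundary edges, these write the sum as a factor $O(r^{1/4})$ times a $2\times2$ determinant. Each entry of the determinant is $O(r^{-1/2})$ times the probability that a walk from an endpoint of $e$ exits through one of the two edges. Exit probabilities sum to one, which gives (b).

A visited vertex lies on two edges of the path. Moving the base point by $O(1)$ changes $\log r$ and $S$ by $O(1/r)$. So with $c_*=2c_0/\tilde c$, for $d(\zeta)\ge10$ and $x\in\Sq_\zeta$, part (a) gives
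\begin{align}
\Prob\{\zeta\in\eta\}&\ge c_*G_{D_A}(x)-Cd(\zeta)^{-3/4-u},\label{lower}\\
\Prob\{\zeta\in\eta\}&\le c_*G_{D_A}(x)+Cd(\zeta)^{-3/4-u}\qquad\text{if }S_{D_A}(x)\ge Cd(\zeta)^{-u}.\label{upper}
\end{align}
No condition on $S$ is needed in \eqref{lower}, because its right-hand side is negative when $S<r^{-u}$. We take $\check c=1/c_*$.

\subsection{SLE and Minkowski content}

The SLE$_2$ curve $\gamma:[0,t_\gamma]\to\overline D$ is simple and meets $\partial D$ only at its endpoints. In the natural parametrization, $\gamma[0,t]$ has Minkowski content $t$. Let $\nu(V)$ be the time that $\gamma$ spends in $V$. Write $S_s,G_s$ for the functions $S,G$ of the domain $D\setminus\gamma[0,s]$, with marked points $\gamma(s)$ and $b$. We need two facts, which are carried from the half-plane to $D$ by conformal covariance.

\begin{itemize}
\item By \cite[Theorem 1.1]{LR1}, the measure $\E[\nu]$ has density $G_0$. Moreover, for a square $Q\subset D$ and for $s<t_\gamma$ before $\gamma$ hits $Q$,
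\begin{equation}\label{slemart}
\E\big[\nu(Q)\mid\gamma[0,s]\big]=\int_QG_s(x)\,dx .
\end{equation}
\item By the same theorem, $\E[\nu(V)^2]=\int_V\int_VG(x,y)\,dx\,dy$ for a disk $V$, where $G(x,y)$ is the two-point Green's function. By \cite{LR2},
\begin{equation}\label{sletwo}
G(x,y)\lesssim\dist(x,\partial D)^{-3/4}|x-y|^{-3/4}\qquad\text{if }|x-y|\le\tfrac12\dist(x,\partial D).
\end{equation}
\end{itemize}

\subsection{Complete statement of main result}

From now on $\eta:[0,t_\eta]\to\overline{D_N}$ is the rescaled LERW from $a_N$ to $b_N$. It spends time $\theta=\check cN^{-5/4}$ in the square of each vertex that it visits. At the multiples of $\theta$, which we call \emph{lattice times}, it is at the midpoint of an edge. Let $\mu(V)$ be the time that $\eta$ spends in $V$.

\begin{thm}\label{transfer}
Let $\beta=40^{-7}/8$ and $\delta\ge N^{-u}$. In every coupling of $\eta$ and $\gamma$ such that $\Prob\{\rho_0(\eta,\gamma)\ge\delta\}\le\delta$, we have
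\[
\Prob\{\rho(\eta,\gamma)>C\delta^\beta\}\le C\delta^\beta .
\]
\end{thm}

We combine this with convergence up to reparametrization, in the following form.

\begin{thm}[\cite{Zhan,Suz}; see {\cite[Sections 2.3--2.4]{CW}} for general endpoints]\label{trace}
If $a_N\to a$ and $b_N\to b$, then $\eta$ converges to $\gamma$ in law with respect to $\rho_0$.
\end{thm}

Theorem~\ref{trace} provides couplings as in Theorem~\ref{transfer} with $\delta\to0$, and Theorem~\ref{main}(i) follows. In Section~\ref{sec:metric} we check that $\delta$ can be a negative power of $N$, which gives Theorem~\ref{main}(ii).

\section{Core argument}

In this section we prove Theorem~\ref{transfer}, using three propositions whose proofs come later.

\subsection{Moment and bottleneck estimates}

\begin{prop}\label{moments}
Let $m$ be $\mu$ or $\nu$, and let $r\ge N^{-1/2}$. Then
\begin{align}
\E\big[m\{x:\dist(x,\partial D)\le r\}\big]&\lesssim r^{1/4},\label{layer}\\
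\E\big[m(B(x,r))^2\big]&\lesssim r^{5/2}\qquad\text{if }\dist(x,\partial D)\ge100r.\label{second}
\end{align}
\end{prop}

\begin{proof}
For $\nu$, integrate $G_0(x)\lesssim\dist(x,\partial D)^{-3/4}$ and \eqref{sletwo}. For $\mu$, see Section~\ref{sec:two}.
\end{proof}

\begin{definition}
We say that $\eta$ is $(r,R)$-\emph{regular} if, for all $s<t$ with $\dist(\eta(t),\eta[0,s]\cup\partial D)\le r$, either $|\eta(t)-\eta(s)|\le R$ or $\eta[t,t_\eta]\subset B(b_N,R)$.
\end{definition}

\begin{prop}\label{bottle}
For $N^{-1/2}\le r\le R$, the probability that $\eta$ is not $(r,R)$-regular is $O(r^{1/2}R^{-7})$.
\end{prop}

\begin{proof}
See Section~\ref{sec:bottle}.
\end{proof}

\subsection{Setup}

Fix a coupling as in Theorem~\ref{transfer}. We may assume that $\delta$ is small. Note that $\delta\ge N^{-1/2}$ and that $|a_N-a|,|b_N-b|<\delta$.

\begin{itemize}
\item Define scales $\ee_0>\ee_1>\dots>\ee_7=\delta$ by $\ee_{k+1}=\ee_k^{40}$. Then $\delta^\beta=\ee_0^{1/8}$.

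\item On the event $\{\rho_0(\eta,\gamma)<\delta\}$, let $\alpha$ be an increasing homeomorphism with $|\gamma(\alpha(t))-\eta(t)|<\delta$ for all $t$. It is used only in pathwise inequalities. Put $\alpha(\infty)=\infty$.

\item For $k=0,2,4$, let $E_k$ be the event that $\rho_0(\eta,\gamma)<\delta$ and $\eta$ is $(10\ee_{k+1},\ee_k/10)$-regular. By Proposition~\ref{bottle},
\begin{equation}\label{Ek}
\Prob(E_k^c)\lesssim\ee_k^{13}.
\end{equation}

\item Tile the plane by squares $Q$ of side $\lfloor N\ee_3\rfloor/N$, each a union of rescaled lattice squares. Call $Q$ \emph{interior} if its center $z_Q$ lies in $D$ and $\dist(z_Q,\partial D)\ge100\ee_2$.

\item Each interior square will be given a deterministic radius $r_Q\in[2\ee_3,3\ee_3]$. Let $\tau_Q^\gamma$ be the first time at which $\gamma$ is in $B(z_Q,r_Q)$, and let $\tau_Q^\eta$ be the first lattice time at which $\eta$ is there. These times may be infinite. The predictions are
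\[
\hat\mu(Q)=\E\big[\mu(Q)\mid\eta[0,\tau^\eta_Q]\big],\qquad
\hat\nu(Q)=\E\big[\nu(Q)\mid\gamma[0,\tau^\gamma_Q]\big].
\]
Each prediction depends on one curve only, and it vanishes if that curve misses the disk.
\end{itemize}

\subsection{Replacing the mass by its prediction}

\begin{lemma}\label{predict}
Let $m$ be $\mu$ or $\nu$. For any choice of radii and any deterministic family $\mathcal Q$ of interior squares,
\[
\E\Big|\sum_{Q\in\mathcal Q}\big(m(Q)-\hat m(Q)\big)\Big|\lesssim\ee_2^{1/4}.
\]
\end{lemma}

\begin{proof}
We work with the corresponding curve and its own filtration $(\F_t)$. For $\eta$, all stopping times are lattice times. Let $\sigma_Q$ be the first time after $\tau_Q$ at which the curve is outside $B(z_Q,\ee_2)$. Let $Y_Q$ be the time spent in $Q$ before $\sigma_Q$, and put
\[
\hat Y_Q=\E[Y_Q\mid\F_{\tau_Q}],\qquad \xi_Q=Y_Q-\hat Y_Q .
\]

On $E_2$ the curve does not return to $Q$ after $\sigma_Q$. Indeed, a return of either curve would give times $s<t$ such that
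\[
\dist(\eta(t),\eta[0,s])\le5\ee_3,\qquad|\eta(t)-\eta(s)|\ge\ee_2/2,\qquad|\eta(t)-b_N|\ge\ee_2 ,
\]
which contradicts regularity.

Sort the squares of $\mathcal Q$ into $O(\ee_2^{-2})$ groups $\mathcal Q_i$, according to which cell of a grid of mesh $\ee_2/2$ contains $z_Q$. By \eqref{second}, the total mass of a group has $L^2$ norm $O(\ee_2^{5/4})$. Cauchy--Schwarz and \eqref{Ek} now give
\begin{equation}\label{return}
\E\sum_Q|m(Q)-\hat m(Q)-\xi_Q|\le2\,\E\sum_Q\big(m(Q)-Y_Q\big)\lesssim\ee_2^{-3/4}\,\Prob(E_2^c)^{1/2}\lesssim\ee_2 .
\end{equation}

Suppose that $|z_Q-z_{Q'}|>2\ee_2$. On $\{\tau_Q<\tau_{Q'}\}$ we have $\sigma_Q\le\tau_{Q'}$, so $\xi_Q1\{\tau_Q<\tau_{Q'}\}$ is $\F_{\tau_{Q'}}$-measurable. It is therefore orthogonal to $\xi_{Q'}$. The same holds with $Q$ and $Q'$ exchanged. The two times are equal only if both are infinite, and then $\xi_Q=0$. Hence $\E[\xi_Q\xi_{Q'}]=0$. It follows that each $Z_i=\sum_{Q\in\mathcal Q_i}\xi_Q$ is orthogonal to all but $O(1)$ of the others.

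To bound $Z_i$ we use the dual form of Doob's inequality \cite{BDG}, whose proof we recall. For $U\ge0$ in $L^2$, let $U_t=\E[U\mid\F_t]$. Then
\[
\E\Big[U\sum_{\mathcal Q_i}\hat Y_Q\Big]=\E\Big[\sum_{\mathcal Q_i}U_{\tau_Q}Y_Q\Big]
\le\Big\|\sup_tU_t\Big\|_2\Big\|\sum_{\mathcal Q_i}Y_Q\Big\|_2\le2\|U\|_2\Big\|\sum_{\mathcal Q_i}Y_Q\Big\|_2 .
\]
Thus $\|Z_i\|_2\le3\|\sum_{\mathcal Q_i}Y_Q\|_2\lesssim\ee_2^{5/4}$, and
\[
\E\Big[\Big(\sum_Q\xi_Q\Big)^2\Big]\lesssim\sum_i\E[Z_i^2]\lesssim\ee_2^{-2}\,\ee_2^{5/2}=\ee_2^{1/2}.
\]
Together with \eqref{return}, this proves the lemma.
\end{proof}

\subsection{Comparing the predictions}

For a lattice time $t<t_\eta$, remove from $D_N$ the closed squares of the vertices visited by $\eta[0,t]$. One component of what remains contains $\eta(t,t_\eta)$. Let $S'_t,G'_t$ be the functions $S,G$ of this component, with marked points $\eta(t)$ and $b_N$. Set both functions equal to zero on the other components.

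\begin{prop}\label{stable}
On $E_4$, let $t<t_\eta$ be a lattice time and let $s=\alpha(t)$. If $x\in D$ and $\dist(x,\gamma[0,s]\cup\partial D)\ge\ee_3$, then
\[
|S'_t(x)-S_s(x)|+|G'_t(x)-G_s(x)|\lesssim\ee_3^{18}.
\]
\end{prop}

\begin{proof}
See Section~\ref{sec:stable}.
\end{proof}

\begin{lemma}\label{compare}
For each interior square $Q$, the radius $r_Q$ can be chosen so that $\E|\hat\mu(Q)-\hat\nu(Q)|\lesssim\ee_3^{18}$.
\end{lemma}

\begin{proof}
Let $M_s=\E[\nu(Q)\mid\gamma[0,s]]$, taken right-continuous, with $M_\infty=\nu(Q)$. Let $\tau(r)$ be the time at which $\gamma$ hits $B(z_Q,r)$, and put $I_r=[\tau(r+2\delta),\tau(r-2\delta)]$. There are at least $c\ee_3/\delta$ radii $r$ for which the intervals $[r-2\delta,r+2\delta]$ lie in $[2\ee_3,3\ee_3]$ and do not overlap. The corresponding increments of $M$ are orthogonal, and $\E[\nu(Q)^2]\lesssim1$. By Doob's inequality we can choose $r_Q$ among these radii so that
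\begin{equation}\label{osc}
\E\Big[\sup_{s,s'\in I_{r_Q}}|M_s-M_{s'}|^2\Big]\lesssim\delta/\ee_3 .
\end{equation}

Write $t=\tau_Q^\eta$ and $s=\alpha(t)$. On $E_4$, both $s$ and $\tau_Q^\gamma$ belong to $I_{r_Q}$. If $t=\infty$, then $M_s=0=\hat\mu(Q)$. If $t<\infty$, then $\gamma[0,s]$ stays at distance at least $\ee_3$ from $Q$. We apply the domain Markov property and \eqref{lower}, followed by Proposition~\ref{stable} and \eqref{slemart}:
\[
\hat\mu(Q)\ge\int_QG'_t(x)\,dx-C\ee_3^{5/4-u}N^{-u}\ge M_s-C\ee_3^{18}.
\]
Off $E_4$ we use only that $\hat\nu(Q)\lesssim1$, which follows from \eqref{slemart}. With \eqref{Ek} and \eqref{osc}, we get
\begin{equation}\label{oneside}
\E\big[(\hat\nu(Q)-\hat\mu(Q))_+\big]\lesssim\ee_3^{18}.
\end{equation}

For the other direction it is enough to compare means. Since $E_4$ is nonempty, Proposition~\ref{stable} applies to the deterministic functions at time $0$. On $Q$ we have $S_0\gtrsim\ee_2$, because $D$ is analytic, and hence also $S'_0\gtrsim\ee_2$. So \eqref{upper} applies and gives
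\[
\E[\hat\mu(Q)]=\E[\mu(Q)]\le\int_QG_0(x)\,dx+C\ee_3^{18}=\E[\hat\nu(Q)]+C\ee_3^{18}.
\]
Combine this with \eqref{oneside} and the identity $|y|=y+2(-y)_+$.
\end{proof}

\subsection{Proof of Theorem~\ref{transfer}}\label{sec:proof}

Merge the squares $Q$ into blocks $V$, according to which cell of a grid of mesh $\ee_1$ contains $z_Q$. Each block has diameter at most $2\ee_1$, and $O(\ee_1^{-2})$ blocks meet $D$. Set
\[
H=\sum_V|\mu(V)-\nu(V)|,\qquad J=\sup_x\,(\mu+\nu)(B(x,\ee_0)).
\]
Apply Lemma~\ref{predict} to the interior squares of each block, Lemma~\ref{compare} to each interior square, and \eqref{layer} to the remaining squares. This gives
\[
\E[H]\lesssim\ee_1^{-2}\ee_2^{1/4}+\ee_3^{-2}\ee_3^{18}+\ee_2^{1/4}\lesssim\ee_0 .
\]
Next, choose $O(\ee_0^{-2})$ disks $B_i$ of radius $2\ee_0$ to which \eqref{second} applies, in such a way that every disk of radius $\ee_0$ meeting $D$ lies either in some $B_i$ or within $300\ee_0$ of $\partial D$. Then
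\[
\E[J]\lesssim\ee_0^{1/4}+\Big(\sum_i\E\big[(\mu+\nu)(B_i)^2\big]\Big)^{1/2}\lesssim\ee_0^{1/4}.
\]

Now work on $E_0$ and fix $t\in[0,t_\eta]$. Let $W$ be the union of the blocks that come within $\delta$ of $\eta[0,t]$. It contains $\eta[0,t]$ and $\gamma[0,\alpha(t)]$. Suppose that $t'>t$ and that $\eta(t')$ or $\gamma(\alpha(t'))$ lies in $W$. Then $\eta(t')$ is within $3\ee_1$ of $\eta[0,t]$. By regularity, both points lie in $B(\eta(t),\ee_0)\cup B(b_N,\ee_0)$. Therefore
\[
0\le\mu(W)-t\le2J,\qquad0\le\nu(W)-\alpha(t)\le2J,
\]
and so $|\alpha(t)-t|\le H+2J$. This holds for every $t$, so $\rho(\eta,\gamma)\le\delta+H+2J$ on $E_0$. By Markov's inequality and \eqref{Ek},
\[
\Prob\{\rho(\eta,\gamma)>\delta+\ee_0^{1/8}\}\lesssim\ee_0^{1/8}=\delta^\beta .
\]
This proves the theorem. \qed

\section{Stability of the Green's function}\label{sec:stable}

We need a conformal map that matches the two boundaries. The next lemma is a weak form of classical estimates; see \cite{War} and compare \cite[Section 7]{LV1}.

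\begin{lemma}\label{map}
There is a conformal map $\psi:D_N\to D$, extending to a homeomorphism of the closures, such that $\psi(a_N)=a$, $\psi(b_N)=b$ and
\[
\sup_x|\psi(x)-x|\lesssim N^{-1/2}+|a_N-a|+|b_N-b| .
\]
\end{lemma}

\begin{proof}
Let $f:D\to\Disk$ be conformal with $f(0)=0$. It is bi-Lipschitz, so $U=f(D_N)$ contains $(1-C/N)\Disk$. Let $\phi:U\to\Disk$ be conformal with $\phi(0)=0$ and $\phi'(0)>0$. The maximum principle gives $\log|\phi(w)/w|=O(1/N)$ on $U$. Integrating the gradient estimate for this harmonic function gives $|\phi(w)-w|\lesssim N^{-1}\log N$ for $|w|\le1-2C/N$.

Every other point of $U$ is joined to this disk by a path in $U$ of diameter $O(1/N)$. By the Beurling estimate, the image of such a path has diameter $O(N^{-1/2})$. Hence $|\phi(w)-w|\lesssim N^{-1/2}$ on $U$. Take $\psi=f^{-1}\circ\chi\circ\phi\circ f$, where $\chi$ is an automorphism of $\Disk$ near the identity that corrects the two marked points.
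\end{proof}

\begin{proof}[Proof of Proposition~\ref{stable}]
Let $\Omega=D\setminus\gamma[0,s]$ and $K=\partial\Omega$. Let $\Omega'$ be the component containing $x$ of the discrete slit domain at time $t$. Every point of $\partial\Omega'$ is within $2\delta$ of $K$, and every point of $K$ is within $2\delta$ of the complement of $\Omega'$.

Let $L$ and $L'$ be the components of $D\setminus\gamma$ and $D_N\setminus\eta$ to the left of the complete curves. Using $\alpha$ and $\psi$, we can parametrize the Jordan curves $\partial L$ and $\partial L'$ so that they stay within $O(\delta)$ of each other. Comparing winding numbers, we see that
\begin{equation}\label{side}
1_L(y)=1_{L'}(y)\qquad\text{whenever }\dist(y,\gamma\cup\partial D)\ge\ee_6 .
\end{equation}

The rest of $\gamma$ is a crosscut of $\Omega$, with $L$ on one side. Let $h$ be the harmonic measure in $\Omega$ of the boundary arc on that side. Then $|h(y)-1_L(y)|$ is at most the probability that Brownian motion from $y$ hits the crosscut before leaving $\Omega$. Define $h'$ on $\Omega'$ in the same way. If $\Omega'$ does not contain the rest of $\eta$, then $1_{L'}$ is constant on $\Omega'$, and we let $h'$ be this constant. In all cases $S_s=\sin\pi h$ and $S'_t=\sin\pi h'$.

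Run a Brownian motion from $x$ until it first comes within $\ee_6$ of $K$, at a point $y$. Up to then it stays in $\Omega\cap\Omega'$. By the Beurling estimate, the motion continued from $y$ leaves both domains before it travels distance $\ee_5/2$, except with probability $p=O((\ee_6/\ee_5)^{1/2})$. There are two cases.

\begin{itemize}
\item Suppose that $\dist(y,\eta[t,t_\eta])>\ee_5$. Then $h(y)$ and $h'(y)$ are within $p$ of $1_L(y)$ and $1_{L'}(y)$, respectively. By \eqref{side}, $|h(y)-h'(y)|\le2p$.
\item Otherwise some point of $\eta[t,t_\eta]$ is within $\ee_5$ of $y$, and hence within $2\ee_5$ of $\eta[0,t]\cup\partial D$. By regularity, $y$ is within $\ee_4$ of $\gamma(s)$ or of $b$. These are points of the connected set $K$ at distance at least $\ee_3$ from $x$. By the Beurling estimate, this case has probability $O((\ee_4/\ee_3)^{1/2})$.
\end{itemize}
Since $h$ and $h'$ are bounded and harmonic,
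\[
|h(x)-h'(x)|\le\E|h(y)-h'(y)|\lesssim p+(\ee_4/\ee_3)^{1/2}\lesssim\ee_3^{19}.
\]

Finally, $\log r_\Omega(x)$ is the expectation of $\log|z-x|$, where $z$ is the point at which the Brownian motion leaves $\Omega$. The same formula holds for $\Omega'$. Both exit points are at distance at least $\ee_3/2$ from $x$, and they are within $\ee_5$ of each other except with probability $p$. Hence
\[
|\log r_\Omega(x)-\log r_{\Omega'}(x)|\lesssim\ee_5/\ee_3+p\log(1/\ee_3)\lesssim\ee_3^{19}.
\]
Both conformal radii are at least $\ee_3/2$, so the proposition follows from the formula for $G$.
\end{proof}

\section{LERW estimates}

This section uses nothing about SLE.

\subsection{Two-point estimate}\label{sec:two}

In this subsection distances are in lattice units.

\begin{prop}\label{twopoint}
Let $\eta$ be LERW between two boundary edges of a finite simply connected set $A$. For $z,z'\in A$,
\[
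\Prob\{z\in\eta\}\lesssim d(z)^{-3/4},\qquad
\Prob\{z,z'\in\eta\}\lesssim(1+|z-z'|)^{-3/2}\quad\text{if }|z-z'|\le d(z)/30 .
\]
\end{prop}

The second bound is not sharp, but it is enough. In Proposition~\ref{moments} it gives
\[
\E\big[\mu(B(x,r))^2\big]\lesssim N^{-5/2}(rN)^2(rN)^{1/2}=r^{5/2}.
\]
Similarly, the first bound shows that the left-hand side of \eqref{layer} is at most $CN^{-5/4}\sum_{j\le CrN}Nj^{-3/4}\lesssim r^{1/4}$. So Proposition~\ref{twopoint} completes the proof of Proposition~\ref{moments}.

Let $\T$ be the uniform spanning tree of $A$ with wired boundary. We use the matrix-tree theorem, Kirchhoff's formula for effective resistance, and planar duality \cite[Chapters 2 and 4]{LP}. We also use the Feder--Mihail domination principle \cite{FM}, \cite[Section 4]{BLPS}: identifying vertices of a finite connected graph cannot increase the probability of an increasing event for its uniform spanning tree.

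For a box $\Lambda=z+[-k,k]^2\subset A$ with $k\ge1$, let $\mathcal C(z,k)$ be the event that $\T$ contains a path through $z$ with both ends on the boundary of $\Lambda$ and all other vertices in its interior.

\begin{lemma}\label{arms}
Given the states of all edges outside $\Lambda$, the probability of $\mathcal C(z,k)$ is $O(k^{-3/4})$.
\end{lemma}

\begin{proof}
Conditionally, the restriction of $\T$ to $\Lambda$ is the uniform spanning tree of $\Lambda$ with some boundary vertices identified. The event is increasing. By domination it suffices to treat the tree with no identifications. Its dual is the wired uniform spanning tree on the set $\Lambda^*$ of faces of $\Lambda$.

On $\mathcal C(z,k)$ the path uses one of the four edges $e$ at $z$, and it separates the two faces adjacent to $e$. The branches of the dual tree from these faces to the wired boundary are therefore disjoint. Joined by the edge $e^*$ dual to $e$, they form a self-avoiding path $\xi$ in $\Lambda^*$ between two boundary edges. By the matrix-tree theorem, a given pair of branches occurs with probability $\det\Delta_{\Lambda^*\setminus\xi}/\det\Delta_{\Lambda^*}=w_{\Lambda^*}(\xi)$. By Theorem~\ref{BLV}(b), the sum of these probabilities is $O(k^{-3/4})$.
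\end{proof}

\begin{proof}[Proof of Proposition~\ref{twopoint}]
We may assume that $d(z)\ge30$. Put $n=\lfloor d(z)/10\rfloor$ and $\Gamma=z+[-n,n]^2$, and let $\partial\Gamma$ be the set of vertices on the sides of $\Gamma$. Let $Z$ be $\{z\}$ or $\{z,z'\}$.

We first move the endpoints to $\partial\Gamma$. Consider the walk $\omega$ that defines $\Prob_{x,y}$, with $y\notin\Gamma$. If $\omega$ visits $\Gamma$, cut it at its last visit, at a vertex $y'\in\partial\Gamma$. Given the second piece, the first piece $\omega'$ is the walk that defines $\Prob_{x,y'}$. The second piece adds no vertex of $\Gamma$, so $\LE(\omega)\cap\Gamma\subset\LE(\omega')$. Hence $\Prob_{x,y}\{Z\subset\eta\}\le\max_{y'\in\partial\Gamma}\Prob_{x,y'}\{Z\subset\eta\}$. By reversibility we can do the same at the other end. Since $g_A\gtrsim1$ on $\Gamma\times\Gamma$, formula \eqref{weight} gives
\begin{equation}\label{ends}
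\Prob\{Z\subset\eta\}\lesssim\max_{x,y\in\partial\Gamma}\ \sum_{\xi:\,x\to y,\ \xi\supset Z}w_A(\xi).
\end{equation}

Next we compare $w_A(\xi)$ with the probability that $\T$ contains $\xi$. Spanning trees containing $\xi$ correspond to spanning trees of the graph in which $\xi$ is contracted. By Kirchhoff's formula there are $\det\Delta_{A\setminus\xi}/\mathcal R$ of them, where $\mathcal R$ is the effective resistance between $\xi$ and the wired boundary. Thus $w_A(\xi)=\mathcal R\,\Prob\{\xi\subset\T\}$.

By Thomson's principle, $\mathcal R$ is at most the $g_A$-energy of any probability measure on $\xi$. A path in \eqref{ends} contains a vertex $v_j$ with $|v_j-z|_\infty=j$ for each $j=1,\dots,n$. So \eqref{green} gives
\[
\mathcal R\le\frac1{n^2}\sum_{i,j}g_A(v_i,v_j)\lesssim\frac1{n^2}\sum_{i,j}\log\Big(2+\frac{Cn}{1+|i-j|}\Big)\lesssim1 .
\]
A tree contains at most one path from $x$ to $y$. Therefore the sum in \eqref{ends} is at most a constant times the probability that $\T$ contains a path in $A$ from $x$ to $y$ through $Z$.

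If $Z=\{z\}$, this event implies $\mathcal C(z,n)$. If $Z=\{z,z'\}$, put $k=\lfloor|z-z'|_\infty/3\rfloor$; the claim is trivial when $k=0$. Otherwise the event implies $\mathcal C(z,k)\cap\mathcal C(z',k)$, and the two boxes are disjoint subsets of $\Gamma$. Lemma~\ref{arms}, applied once in the first case and twice in the second, finishes the proof.
\end{proof}

\subsection{Estimates of bottleneck events}\label{sec:bottle}

\begin{proof}[Proof of Proposition~\ref{bottle}]
We return to rescaled distances, and we may assume that $r\le R/100$. Let $\omega$ be a simple random walk from $a_+$, killed when it leaves $A_N$. By \eqref{ruin}, it leaves through $b_N$ with probability at least $cN^{-2}$. Conditioned on this, its loop-erasure $\eta_1,\eta_2,\dots$ is the LERW.

Let $T_0=0$, and let $T_{k+1}$ be the first time after $T_k$ at which the walk is at distance at least $R/10$ from $\omega(T_k)$. Let $\kappa$ be the number of $k\ge1$ such that $T_k$ occurs before the walk is killed. By gambler's ruin, $\Prob\{\kappa\ge1\}\lesssim(RN)^{-1}$. Each displacement takes at least $cR^2N^2$ steps on average, while a disk containing $D$ is left in $O(N^2)$ steps on average. So from any starting point the expected number of further times $T_k$ is $O(R^{-2})$. By the Markov property,
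\begin{equation}\label{kappa}
\E[\kappa^2]\lesssim(RN)^{-1}R^{-4}.
\end{equation}

For $1\le j<k\le\kappa$, take the longest initial segment of $\LE(\omega[0,T_j])$ that is not visited during $(T_j,T_k]$. Let $K_{jk}$ be the union of this segment and the complement of $A_N$. This set is connected and is determined by $\omega[0,T_k]$. Let $\sigma$ be the first time at or after $T_k$ at which the walk is within $2r$ of $K_{jk}$. Let $F_{jk}$ be the event that $k\le\kappa$ and that, after $\sigma$, the walk does the following:
\begin{itemize}
\item without hitting $K_{jk}$, it reaches a point outside $B(b_N,R/2)$ at distance at least $R/8$ from $\omega(\sigma)$;
\item it then leaves $A_N$ through $b_N$.
\end{itemize}
The strong Markov property, the Beurling estimate and \eqref{ruin} give
\begin{equation}\label{Fjk}
\Prob(F_{jk})\lesssim\Prob\{\kappa\ge k\}\,(r/R)^{1/2}(RN)^{-1}.
\end{equation}

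Suppose that the walk leaves through $b_N$ and that $\eta$ is not $(r,R)$-regular. We claim that some $F_{jk}$ occurs. Rounding to vertices, we find indices $i<l$ with the following properties: $|\eta_i-\eta_l|\ge0.9R$; the vertex $\eta_l$ is within $2r$ of $\{\eta_1,\dots,\eta_i\}$ or of the complement of $A_N$; and some vertex from $\eta_l$ onwards lies outside $B(b_N,0.9R)$. Choose $v\in(i,l)$ such that $\eta_v$ is at distance at least $R/3$ from both $\eta_i$ and $\eta_l$.

Let $n_i<n_v<n_l$ be the times of the last visits of $\omega$ to these three vertices. There are $j,k$ with
\[
n_i<T_j\le n_v<T_k\le n_l .
\]
The path $(\eta_1,\dots,\eta_i)=\LE(\omega[0,n_i])$ is not visited after $n_i$, so it is contained in $K_{jk}$. Hence $\sigma\le n_l$. On the other hand, the segment that defines $K_{jk}$ is still an initial segment of $\LE(\omega[0,n_v])=(\eta_1,\dots,\eta_v)$. So the walk never visits it after $n_v$.

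It remains to find the point required by $F_{jk}$. If $|\omega(\sigma)-b_N|\ge3R/4$, take the first point after $\sigma$ at distance at least $R/8$ from $\omega(\sigma)$. Otherwise, take the later visit to the outside of $B(b_N,0.9R)$. This proves the claim.

Sum \eqref{Fjk} over $j<k$, use \eqref{kappa}, and divide by the probability of leaving through $b_N$. The probability that $\eta$ is not regular is at most a constant times
\[
N^2\,(RN)^{-1}R^{-4}\,(r/R)^{1/2}(RN)^{-1}\lesssim r^{1/2}R^{-7}.\qedhere
\]
\end{proof}

\section{Estimates about the metric}\label{sec:metric}

It remains to prove Theorem~\ref{main}(ii). We use the known rate of convergence in the capacity parametrization, which is also an input to \cite{LV1}. It comes from the separate paper \cite{LV2} and says nothing about lengths. Its proof quotes an elementary estimate for random walk excursions from \cite{LV1}. Theorems~\ref{main}(i) and~\ref{transfer} do not depend on it.

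\begin{thm}[{\cite[Theorem 1.1]{LV2}}]\label{caprate}
There is $p_0<1$ such that for each $p\in(p_0,1]$ there is $q'>0$ with the following property. Let $a_N,b_N$ be the boundary edges nearest to $a,b$. Let $F:D_N\to\Half$ be conformal, with $F(a_N)=0$, $F(b_N)=\infty$ and $N\,r_{D_N}(F^{-1}(2i))\ge N^p$. Stop $\eta$, and SLE$_2$ in $D_N$ from $a_N$ to $b_N$, when their images under $F$ reach half-plane capacity $1$. For large $N$, the stopped curves can be coupled so that their $\rho_0$-distance is at most $N^{-q'}$, except with probability $N^{-q'}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We first control the final parts of the curves. Let $N^{-1/2}\le r\le R<|a-b|/3$. If $\eta$ enters the interior of $B(b,r)$ and later leaves $B(b,2R)$, then it is not $(r,R)$-regular; take $s=0$ in the definition. So this event has probability $O(r^{1/2}R^{-7})$. The event is open for $\rho_0$, so by Theorem~\ref{trace} the same bound holds for $\gamma$.

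Fix $p$ with $\max\{p_0,1/2\}<p<1$, and put $\lambda=N^{-(1-p)/2}$. Fix a conformal map $\Phi:D\to\Half$ with $\Phi(a)=0$ and $\Phi(b)=\infty$. Take $F=\lambda\,\Phi\circ\psi$, where $\psi$ is the map of Lemma~\ref{map}. Here $\psi$ moves points by $O(N^{-1/2})=o(\lambda)$. The distance from $F^{-1}(2i)$ to $\partial D_N$ is therefore comparable to $\lambda$, and Theorem~\ref{caprate} applies. Extend its coupling to the complete curves, and let $\gamma$ be the image under $\psi$ of the SLE$_2$ in $D_N$.

A hull of half-plane capacity $1$ is not contained in $B(0,1/2)$. So both stopped curves have visited $B(b,C\lambda)$. By the first paragraph with $R=\lambda^{1/28}$, the remaining parts of both curves lie in $B(b,2R)$, except with probability $O(\lambda^{1/4})$. Hence
\[
\rho_0(\eta,\gamma)\lesssim N^{-q'}+\lambda^{1/28}
\]
outside an event of probability $O(N^{-q'}+\lambda^{1/4})$. For large $N$, Theorem~\ref{transfer} now applies with $\delta=N^{-c}$ for a universal $c\in(0,u]$. This gives the result with $q=c\beta$.
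\end{proof}

\end{document}
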